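\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\obM}{\overline{\mathbf{M}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Admissible covers without automorphisms]{Admissible covers
without automorphisms:\\ a short proof}
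\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Abramovich, Corti and Vistoli \cite{ACV} found finite groups $G$ for
which connected admissible $G$-covers have no automorphisms, and so
have a smooth projective fine moduli space. The aim of this note is a
short proof of their theorem. The automorphisms are ruled out on the
given nodal curve, over the given field, by a dimension count and an
argument on a tree.

\subsection{Smooth covers of the moduli space of curves}

Fix $g\geq 2$. The stack $\ocM_g$ of stable curves is smooth, but its
coarse space $\obM_g$ is singular. Smooth Galois covers of $\obM_g$
were constructed by Looijenga \cite{Looijenga} and by Pikaart and de
Jong \cite{PdJ}, by normalizing $\obM_g$ in a space of non-abelian
level structures; see also \cite{Boggi}. The cover found in
\cite{ACV} has the further merit of representing a simple moduli
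problem, boundary included.

For a group $\Lambda$ and primes $p,q$, write
$$\Lambda^{(p)}=[\Lambda,\Lambda]\,\Lambda^p,\qquad
  \Lambda^{(p,q)}=\bigl(\Lambda^{(p)}\bigr)^{(q)}.$$
Let $\Pi$ be the fundamental group of a compact Riemann surface of
genus $g$. The group of \cite[Section 7.5]{ACV} is
$$G_{\{p,q\}}=\Pi\big/\bigl(\Pi^{(p,q)}\cap\Pi^{(q,p)}\bigr).$$

\begin{theorem}[Abramovich--Corti--Vistoli]\label{Th:main}
Let $p$ and $q$ be any two distinct primes, and let $G=G_{\{p,q\}}$.
\begin{enumerate}
\item Over an algebraically closed field in which $pq$ is invertible,
a connected admissible $G$-cover of a stable curve of genus $g$ has no
automorphism other than the identity.
\item The stack of these covers is a smooth projective scheme $M$ over
$\ZZ[1/pq]$. It is finite and flat over $\ocM_g$, and it is a Galois
cover of $\obM_g$, in the sense that $M/\Out(G)=\obM_g$.
\end{enumerate}
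\end{theorem}

\subsection{Summary of the paper}

\subsubsection{The earlier proof}
The substance of the theorem is part (1). The proof in \cite{ACV}
replaces the base of the cover by a twisted curve, computes its
automorphisms, and finds the ramification indices by \'etale
cohomology of stacks. It then lifts to characteristic zero, smooths the
curve, and identifies these automorphisms with Dehn twists. The twists
are handled by Looijenga's method, which combines the Picard--Lefschetz
formula, the fact that no two nodes disconnect a homology cover, and a
lemma of Baclawski. The center of $G$ is computed separately, through
the symplectic representation of the mapping class group. The textbook
account \cite[Chapter XVI]{ACG}, over the complex numbers, works
without twisted curves but keeps the monodromy and the lattice theory.

\subsubsection{The present proof}
None of these tools is needed. Take an automorphism of \emph{prime
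order}. By symmetry the order is not $q$, and this alone forces the
automorphism to be trivial on both the mod $p$ and the mod $q$ homology
cover of the base. It is then described by a function on the vertices
of the dual graph of the mod $q$ cover. Triviality on the mod $p$ cover
shows that this function can jump only over separating nodes. These
nodes form a tree, and two explicit cycles exclude the remaining jumps.
So the function is constant, and the transfer shows that it is zero.

Section \ref{Sec:abelian} proves the three lemmas on abelian covers
that this requires, and Section \ref{Sec:main} puts them together.
Besides basic facts on nodal curves and their Jacobians, part (1) uses
only the following classical result.

\begin{theorem}[{\cite[Theorems 1.11 and 1.13]{DM}}]\label{Th:DM}
The automorphism group of a stable curve $D$ over an algebraically
closed field is finite, and it acts faithfully on $\Pic^0(D)$.
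\end{theorem}

Part (2) follows from part (1) and from properties of the stack of
admissible covers which hold for every finite group. These are proved
in the appendix, so that no result of \cite{ACV} or \cite{Looijenga}
is assumed anywhere.

\subsubsection{Sources of the ideas}
The group, and with it the idea of using two primes, belongs to
\cite{ACV}. Testing a diagonal bilinear form on cycles in the dual
graph of a homology cover is Looijenga's idea. Equation
\eqref{Eq:pairing} below plays the part of his Picard--Lefschetz
formula, and Lemma \ref{Lem:cycles} replaces his two combinatorial
results. The description of ramification by a cycle in the dual graph,
and of automorphisms by functions on its vertices, appears in
Chiodo--Farkas \cite{CF} for cyclic groups and in Galeotti
\cite{Galeotti} in general. Lemma \ref{Lem:rank} is an elementary form
of the known count of torsion line bundles on a twisted curve
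(\cite[Section 6]{ACV}, \cite{Chiodo}), and Lemma \ref{Lem:coprime} is
the easy case of Serre's lemma. The appendix follows the approach of
Ekedahl \cite{Ekedahl} and Bertin--Romagny \cite{BR}, and claims no
novelty. What this note contributes is the reduction to separating
nodes, the explicit cycles there, and the observation that the ranks of
the abelian layers of $G$ carry all the information previously drawn
from monodromy.

\subsection{Summary of notation}
\begin{itemize}
\item $k$: an algebraically closed field, in which the orders of all
covering groups are invertible.
\item $g(D)$: the arithmetic genus of a connected projective nodal
curve $D$.
\item $\Gamma_D$: the dual graph of $D$. Each edge $e$ is given an
orientation, from a vertex $e_-$ to a vertex $e_+$.
\item $c_e$: the coefficient of the edge $e$ in a $1$-chain $c$.
\item $\cA_g(G)$: the stack of connected admissible $G$-covers of
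stable curves of genus $g$.
\end{itemize}

\section{Terminology}

This section fixes the definitions, and records the three properties of
$G_{\{p,q\}}$ on which the proof rests.

\subsection{Admissible covers}\label{Sec:admissible}

\begin{definition}
Let a finite group $G$ act on a projective nodal curve $P$ over $k$.
The quotient map $P\to C=P/G$ is an \emph{admissible $G$-cover} if
\begin{enumerate}
\item the action is free away from the nodes, and
\item the action is \emph{balanced}: the stabilizer of a node preserves
the two branches, and acts on their cotangent lines by inverse
characters.
\end{enumerate}
An \emph{automorphism} of the cover is an automorphism of $P$ commuting
with $G$. It is allowed to act nontrivially on $C$.
\end{definition}

Families of covers appear only in Section \ref{Sec:fine} and the
appendix.

The stabilizer of a node is cyclic, say of order $r$, and in suitable
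formal coordinates the cover is $(\xi,\eta)\mapsto(\xi^r,\eta^r)$ on
$\xi\eta=0$. Thus $C$ is nodal and $\omega_P$ is the pullback of
$\omega_C$. When $P$ is connected, it follows that $P$ is stable
exactly when $C$ is, and that
\begin{equation}\label{Eq:genus}
g(P)-1=\#G\cdot(g(C)-1).
\end{equation}
The local form also shows that, for a normal subgroup $N\subset G$,
both $P\to P/N$ and $P/N\to C$ are admissible. An automorphism of
$P\to C$ induces automorphisms of both.

\subsection{The group}

Let $G=G_{\{p,q\}}$. The following statements also hold with $p$ and
$q$ exchanged.

\begin{lemma}\label{Lem:group}
Set $H=G^{(q)}/G^{(q,p)}$, and let $\rho\colon H\to G/G^{(p)}$ be the
natural homomorphism.
\begin{enumerate}
\item $G^{(p,q)}\cap G^{(q,p)}=1$.
\item $G/G^{(q)}\simeq\FF_q^{2g}$ and $H\simeq\FF_p^{2h}$, where
$h=1+q^{2g}(g-1)$.
\item If $z\in H$ is invariant under conjugation by $G$ and
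$\rho(z)=0$, then $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroups $G^{(p)},G^{(q)},G^{(p,q)},G^{(q,p)}$ are the images of
the corresponding subgroups of $\Pi$, all of which contain the kernel
of $\Pi\to G$. This gives (1), and identifies $\rho$ with
$H_1(\Pi^{(q)},\FF_p)\to H_1(\Pi,\FF_p)$. It also gives (2), since
$\Pi^{(q)}$ has index $q^{2g}$ and so is a surface group of genus $h$.
Finally, the transfer sends $\rho(z)$ to the sum of the conjugates of
$z$ under $\Pi/\Pi^{(q)}$. For invariant $z$ this sum is $q^{2g}z$,
which gives (3).
\end{proof}

\section{Abelian covers of maximal rank}\label{Sec:abelian}

By a \emph{$p$-cover} of a connected nodal curve $D$ we mean a
connected admissible $H$-cover $Q\to D$, where $H$ is an
$\FF_p$-vector space. We call it \emph{full} if $\dim H=2g(D)$. Here
$p$ is any prime invertible in $k$.

\subsection{Ramification and cycles}

Fix a primitive $p$-th root of unity $\zeta\in k$. The points of $Q$
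over a node of $D$ all have the same stabilizer, of order $1$ or $p$.
We attach to each branch of $D$ at this node its \emph{monodromy}
$m\in H$. In the first case $m=0$. In the second, $m$ is the element of
the stabilizer acting by $\zeta$ on the cotangent line of a branch of
$Q$ above the given one. By balancing, the two branches at a node $e$
have opposite monodromies. Let $m_e$ be the one at the end $e_+$; it
generates the stabilizer.

\begin{lemma}\label{Lem:rank}
Every $p$-cover $Q\to D$ satisfies $\dim H\leq 2g(D)$. If it is full,
then:
\begin{enumerate}
\item every \'etale $\FF_p$-torsor on $D$ is induced from $Q$ by a
linear form $\lambda\colon H\to\FF_p$;
\item for every $c\in H_1(\Gamma_D,\FF_p)$ there is a linear form
$\lambda$ with $\lambda(m_e)=c_e$ for all $e$;
\item $m_e=0$ if and only if the node $e$ is separating.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $\sum_e\lambda(m_e)\,e$ is a cycle for every linear form
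$\lambda$. Indeed, over the generic point of a component of $D$, the
torsor induced by $\lambda$ is a Kummer cover $y^p=F$, on which
$1\in\FF_p$ multiplies $y$ by $\zeta$. The order of $F$ is congruent
modulo $p$ to $\lambda(m)$ at a branch with monodromy $m$, and to $0$
at all other points. The divisor of $F$ on the normalized component has
degree zero, and this is the cycle condition at the corresponding
vertex. So we have a linear map
$$\mu\colon\Hom(H,\FF_p)\longrightarrow H_1(\Gamma_D,\FF_p),\qquad
  \mu(\lambda)=\sum_e\lambda(m_e)\,e.$$

A form $\lambda\in\ker\mu$ kills all stabilizers, so it induces an
\'etale torsor on the whole of $D$. For $\lambda\neq0$ this is the
connected curve $Q/\ker\lambda$. Hence $\ker\mu$ injects into
$H^1(D,\FF_p)$.

Let $b$ be the first Betti number of $\Gamma_D$. The group $\Pic^0(D)$
is an extension of an abelian variety of dimension $g(D)-b$ by a torus
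of dimension $b$, so $H^1(D,\FF_p)\simeq\Pic^0(D)[p]$ has dimension
$2g(D)-b$. Therefore
$$\dim H\leq(2g(D)-b)+b=2g(D).$$
If equality holds, then $\ker\mu=H^1(D,\FF_p)$ and $\mu$ is surjective,
which are (1) and (2). In that case $m_e=0$ exactly when $e$ occurs in
no cycle, which is (3).
\end{proof}

\subsection{Automorphisms of order prime to $p$}\label{Sec:z}

Suppose that an automorphism $\phi$ of a $p$-cover $Q\to D$ is trivial
on $D$. Over a component $v$ of $D$ with the nodes removed, $Q$ is a
principal bundle with connected base and abelian group $H$. So $\phi$
acts on the preimage of $v$ as a single element $z_v\in H$.

\begin{lemma}\label{Lem:coprime}
An automorphism $\phi$ of a full $p$-cover $Q\to D$ of a stable curve
is trivial if its order is prime to $p$.
\end{lemma}

\begin{proof}
Write $J=\Pic^0(D)$. Since $\phi$ commutes with $H$, it acts on every
torsor induced from $Q$. By Lemma \ref{Lem:rank}(1), it is therefore
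trivial on $H^1(D,\FF_p)\simeq J[p]$. An automorphism of $J[p^n]$ which
is trivial on $J[p]$ has $p$-power order, so $\phi$ is trivial on every
$J[p^n]$. The union of these groups is dense in the semi-abelian
variety $J$. By Theorem \ref{Th:DM}, $\phi$ is trivial on $D$. It is
then given by elements $z_v\in H$, so $\phi^p=1$, and hence $\phi=1$.
\end{proof}

\subsection{Separating nodes}

\begin{lemma}\label{Lem:cycles}
Let $D\to C$ be a full $q$-cover of a stable curve, and let $E$ be the
set of nodes of $D$ lying over separating nodes of $C$. For each
$e\in E$ there are cycles $c,c'\in H_1(\Gamma_D,\ZZ)$ with
$$c_e=c'_e=1,\qquad c_fc'_f=0\quad\text{for all } f\in E,\ f\neq e.$$
\end{lemma}

\begin{proof}
Let $A$ be the group of the cover, written multiplicatively.
Contracting the nonseparating edges of $\Gamma_C$ gives a tree $T$. Its
vertices $v$ correspond to connected subcurves $C_v$, whose genera
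$g_v$ add up to $g(C)$. By stability, a vertex with $g_v=0$ has valence
at least $3$. Contracting the edges of $\Gamma_D$ outside $E$ gives a
connected graph $\Delta$ with $\Delta/A=T$. Every cycle of $\Delta$
lifts to $\Gamma_D$, so it is enough to find $c$ and $c'$ in $\Delta$.

By Lemma \ref{Lem:rank}(3), $A$ acts freely on the edges of $\Delta$.
Lifting one edge at a time, identify $T$ with a subtree of $\Delta$
containing $e$. Each edge of $\Delta$ is then uniquely of the form
$\alpha f$, with $\alpha\in A$ and $f$ an edge of $T$.

Let $A_v$ be the stabilizer of a vertex $v\in T$. The translates of $T$
under the subgroup generated by the $A_v$ form a connected component of
$\Delta$, so this subgroup is $A$. On the other hand, the subcurve of
$D$ corresponding to $v$ is a $q$-cover of $C_v$ with group $A_v$, so
$\dim A_v\leq2g_v$ by Lemma \ref{Lem:rank}. As $\dim A=\sum 2g_v$, we
obtain a direct product decomposition
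\begin{equation}\label{Eq:product}
A=\prod_{v\in T}A_v,\qquad \#A_v=q^{2g_v}.
\end{equation}

Choose two edge-disjoint paths in $T$ which start at $e_-$, avoid $e$,
and end at vertices $s,s'$ of positive genus. If $e_-$ has positive
genus, both paths can have length zero. Otherwise, leave $e_-$ along
two distinct edges other than $e$, and continue to leaves. Since $A_s$
and $A_{s'}$ have at least four elements each, we can choose distinct
nontrivial elements $a\in A_s$ and $a'\in A_{s'}$. Do the same at
$e_+$, obtaining vertices $t,t'$ and distinct nontrivial elements
$b\in A_t$ and $b'\in A_{t'}$.

In $T$, the path $\gamma$ from $s$ to $t$ and the path $\gamma'$ from
$s'$ to $t'$ have $e$ as their only common edge. Set
$$c=(1-a)(1-b)\,\gamma,\qquad c'=(1-a')(1-b')\,\gamma'.$$
The boundary $(1-a)(1-b)(t-s)$ of $c$ vanishes, because $a$ fixes $s$
and $b$ fixes $t$. Likewise $c'$ is a cycle. The elements $a,a'$ and
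the elements $b,b'$ come from opposite sides of $e$. So by
\eqref{Eq:product}, the sets $\{1,a,b,ab\}$ and $\{1,a',b',a'b'\}$ have
four elements each and meet only in $1$. Hence $e$ is the only edge
occurring in both cycles, and it has coefficient $1$ in each.
\end{proof}

\section{Automorphisms of $G$-covers}\label{Sec:main}

We now prove Theorem \ref{Th:main}. Throughout this section
$G=G_{\{p,q\}}$.

\subsection{Triviality of the automorphism group}

Let $P\to C$ be a connected admissible $G$-cover of a stable curve of
genus $g$ over $k$. Consider the two towers of stable curves
$$\begin{array}{lclcl}
Q=P/G^{(q,p)} & \longrightarrow & D=P/G^{(q)} & \longrightarrow & C,\\[3pt]
Q'=P/G^{(p,q)} & \longrightarrow & D'=P/G^{(p)} & \longrightarrow & C.
\end{array}$$
By Lemma \ref{Lem:group}(2) and \eqref{Eq:genus}, the maps $Q\to D$ and
$D'\to C$ are full $p$-covers, while $Q'\to D'$ and $D\to C$ are full
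$q$-covers. Note that $D'$ is also a quotient of $Q$, and $D$ is also a
quotient of $Q'$.

The automorphism group of $P\to C$ is finite, since $P$ is stable. If
it is nontrivial, it contains an element $\phi$ of prime order. As $G$
is symmetric in $p$ and $q$, we may assume that this order is not $q$.
By Lemma \ref{Lem:coprime} applied to the $q$-cover $Q'\to D'$,
\emph{$\phi$ is trivial on $Q'$, and hence on $D$ and $D'$.}

We claim that $\phi$ is trivial on $Q$ as well. Let $H$ and $\rho$ be
as in Lemma \ref{Lem:group}, and let $m_e\in H$ be the monodromies of
$Q\to D$. By \ref{Sec:z}, $\phi$ acts on $Q$ over each component $v$ of
$D$ as an element $z_v\in H$. Since $\phi$ is trivial on $D'$, where
$G/G^{(p)}$ acts freely away from the nodes, we have
\begin{equation}\label{Eq:rho}
\rho(z_v)=0.
\end{equation}
A point $y\in Q$ over a node $e$ of $D$ satisfies
$z_{e_+}y=\phi(y)=z_{e_-}y$. Therefore
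\begin{equation}\label{Eq:jump}
z_{e_+}-z_{e_-}=u_e\,m_e\qquad\text{for some } u_e\in\FF_p.
\end{equation}
We show that every $u_e$ is zero.

\smallskip
{\sc Case 1: $e$ lies over a nonseparating node of $C$.}
Let $\sigma\in G$ generate the stabilizer of a point of $P$ over $e$.
By Lemma \ref{Lem:rank}(3) for $D'\to C$, the image of $\sigma$ in the
$p$-group $G/G^{(p)}$ is nonzero, and hence so is that of $\sigma^q$.
But $\sigma^q$ lies in $G^{(q)}$, and its image in $H$ is a multiple of
$m_e$. Thus $\rho(m_e)\neq0$. Applying $\rho$ to \eqref{Eq:jump} and
using \eqref{Eq:rho} gives $u_e=0$.

\smallskip
{\sc Case 2: $e$ lies over a separating node of $C$.}
Take $c$ and $c'$ as in Lemma \ref{Lem:cycles}, and reduce them modulo
$p$. By Lemma \ref{Lem:rank}(2) for $Q\to D$, there is a linear form
$\lambda$ on $H$ with $\lambda(m_f)=c_f$ for all edges $f$ of
$\Gamma_D$. Since $c'$ is a cycle,
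\begin{equation}\label{Eq:pairing}
\sum_f u_f\,c_f\,c'_f
 =\sum_f c'_f\,\bigl(\lambda(z_{f_+})-\lambda(z_{f_-})\bigr)=0.
\end{equation}
By Case 1 and the choice of $c$ and $c'$, the left side equals $u_e$.

\smallskip
As $\Gamma_D$ is connected, all the $z_v$ are equal to one element
$z\in H$. This element is invariant under conjugation, because $\phi$
commutes with $G$. By \eqref{Eq:rho} and Lemma \ref{Lem:group}(3) it is
zero, which proves the claim.

So $\phi$ moves a smooth point of $P$ by an element of $G^{(q,p)}$, and
also by an element of $G^{(p,q)}$. The action of $G$ at such a point is
free, so the two elements coincide, and by Lemma \ref{Lem:group}(1)
they are trivial. Hence $\phi=1$, a contradiction. This proves Theorem
\ref{Th:main}(1). \qed

\subsection{The fine moduli space}\label{Sec:fine}

We work over $\ZZ[1/pq]$. By Proposition \ref{Prop:stack} in the
appendix, $M=\cA_g(G)$ is a smooth and proper Deligne--Mumford stack,
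quasi-finite and flat over $\ocM_g$. Its geometric points have no
automorphisms, so it is an algebraic space. Being proper and
quasi-finite over $\ocM_g$ and $\obM_g$, it is finite over both. Since
$\obM_g$ is a projective scheme \cite{Knudsen}, so is $M$.

The group $\Aut(G)$ acts on $M$ by twisting the $G$-action, and inner
automorphisms act trivially. By Lemma \ref{Lem:group}(1), every
surjection $\Pi\to G$ kills $\Pi^{(p,q)}\cap\Pi^{(q,p)}$, so any two
such surjections differ by an automorphism of $G$. Thus $\Out(G)$ is
transitive on the connected $G$-covers of any given smooth complex
curve of genus $g$. Every component of $M$ dominates $\obM_g$, by
flatness. The finite morphism $M/\Out(G)\to\obM_g$ of normal schemes is
therefore birational, hence an isomorphism. This proves Theorem
\ref{Th:main}(2). \qed

\appendix
\section{The stack of admissible covers}

Here $G$ is any finite group and $\bbS=\Spec\ZZ[1/\#G]$. An object of
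$\cA_g(G)$ over an $\bbS$-scheme $S$ is a nodal curve $P\to S$ with a
$G$-action, whose geometric fibers are connected admissible $G$-covers
of stable curves of genus $g$. The definition in \cite{ACV} also
prescribes the local form of $P\to P/G$ at the nodes. We first check
that this is automatic.

\subsection{The local picture}\label{Sec:local}

Let $P$ be a nodal curve with $G$-action over a strictly henselian
noetherian local ring $R$, and let $\sigma\in G$ fix a rational point
$w$ of the closed fiber. Braces will denote the henselization of a
polynomial ring at the origin of the closed fiber. Since $\sigma$ has
invertible order, we can lift an eigenbasis of the cotangent space of
the fiber to eigenvectors. This presents the henselization of $P$ at
$w$ as
\begin{equation}\label{Eq:chart}
R\{x\}\qquad\text{or}\qquad R\{x,y\}/(F),
\end{equation}
according as $w$ is smooth or a node. The ideal $(F)$ is
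$\sigma$-stable, so we may take $F$ to be an eigenvector too.

Suppose that the closed fiber is admissible, and that $\sigma\neq1$
generates the stabilizer of the node $w$. We can then take $F$
invariant and reducing to $xy$ on the closed fiber, where $x$ and $y$
have eigenvalues $\epsilon\neq1$ and $\epsilon^{-1}$. Invariance
excludes linear terms, so
$$F=ax^2+bxy+cy^2-t$$
with $t\in R$ and each summand invariant. Here $b$ is a unit of
$R\{x,y\}$, and $a,c$ are not. By Hensel's lemma, the equation
$\beta^2-b\beta+ac=0$ has a unique solution which is a unit, and this
solution is invariant. Put $\xi=x+cy/\beta$ and $\eta=\beta y+ax$. The
curve and the action become
\begin{equation}\label{Eq:node}
\xi\eta=t,\qquad\sigma(\xi,\eta)=(\epsilon\xi,\epsilon^{-1}\eta).
\end{equation}
If $\sigma$ has order $r$, then $P/G$ has local coordinates $\xi^r$ and
$\eta^r$ with product $t^r$. This is the prescribed form. In
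particular, $P\mapsto P/G$ defines a morphism $\cA_g(G)\to\ocM_g$.

\subsection{Smoothness and properness}

We use the following facts from \cite[Section 1 and Theorem 5.2]{DM}.
The stack of stable curves of a given genus is smooth and proper over
$\ZZ$, with finite unramified diagonal. For a stable curve $P$ over
$k$, the tangent space $\Ext^1(\Omega^1_P,\cO_P)$ surjects onto the
direct sum, over all nodes $w$, of the one-dimensional spaces $T^1_w$
of first-order deformations of $w$.

\begin{proposition}\label{Prop:stack}
The stack $\cA_g(G)$ is a smooth and proper Deligne--Mumford stack over
$\bbS$, and $\cA_g(G)\to\ocM_g$ is quasi-finite and flat.
\end{proposition}

\begin{proof}
Let $\cN$ be the stack of stable curves of genus $n=1+\#G\cdot(g-1)$
with an arbitrary $G$-action. The actions on a given family form a
closed subscheme of a power of its automorphism scheme. So $\cN$ is
finite over $\ocM_n$, and is a proper Deligne--Mumford stack. At a
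geometric point $P$, its deformation space $\Spec R$ is the fixed locus
of $G$ in the deformation space of the curve $P$. This action can be
linearized, since $\#G$ is invertible. Hence $\cN$ is smooth over
$\bbS$, with tangent space $\Ext^1(\Omega^1_P,\cO_P)^G$, and $R$ is a
domain.

We claim that $P$ is admissible if and only if the generic fiber over
$R$ is a smooth curve with a free action. The latter condition depends
only on the connected component of $\cN$. So the claim, with
\eqref{Eq:genus}, shows that $\cA_g(G)$ is open and closed in $\cN$,
and gives the first assertion.

Suppose that $P$ is admissible. By balancing, the stabilizer of a node
$w$ acts trivially on $T^1_w$. Taking $G$-invariants is exact, so
$\Ext^1(\Omega^1_P,\cO_P)^G$ surjects onto $T^1_w$. Thus at every node
the local equation $\xi\eta=t$ over $R$ has $t\neq0$. A point of the
generic fiber which is singular, or has a nontrivial stabilizer, must
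specialize to a node of $P$. By \eqref{Eq:node} it would satisfy
$\xi=\eta=0$, which is impossible as $t\neq0$.

Conversely, suppose that the action on the generic fiber is free, and
let $\sigma\neq1$ fix $w\in P$. Use the presentation \eqref{Eq:chart}.
If $w$ were smooth, $x=0$ would be a fixed section. So $w$ is a node,
and $F(0,0)\neq0$ for the same reason. The eigenvector $F$ is therefore
invariant, and so is the quadratic form which it induces on the tangent
plane of $P$ at $w$. If $\sigma$ exchanged the branches, it would be a
reflection for this form, say $(x,y)\mapsto(x,-y)$. Its fixed locus
$y=F=0$ would then be flat over $R$ and would meet the generic fiber.
Hence $\sigma$ preserves the branches, and acts on them with inverse
eigenvalues. This proves the claim.

The smooth locus of a stable curve $C$ over $k$ carries only finitely
many principal $G$-bundles, because tame fundamental groups of curves
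are topologically finitely generated \cite[Expos\'e XIII]{SGA1}. Such a
bundle determines the normalization of $P$, which can be glued in only
finitely many ways. So $\cA_g(G)\to\ocM_g$ is quasi-finite. It is
\'etale over $\cM_g$, since \'etale covers deform uniquely with their
base, and the preimage of $\cM_g$ is dense by the claim. It is thus a
quasi-finite morphism between smooth stacks of the same relative
dimension, and such a morphism is flat.
\end{proof}

\begin{thebibliography}{SGA1}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli,
\emph{Twisted bundles and admissible covers}, Comm. Algebra
\textbf{31} (2003), 3547--3618. Section numbers refer to
arXiv:math/0106211.

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. A. Griffiths,
\emph{Geometry of algebraic curves, Volume II}, Grundlehren Math.
Wiss. 268, Springer, 2011.

\bibitem[BR]{BR} J. Bertin and M. Romagny, \emph{Champs de Hurwitz},
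M\'em. Soc. Math. Fr. \textbf{125--126} (2011); arXiv:math/0701680.

\bibitem[Bo]{Boggi} M. Boggi, \emph{Galois coverings of moduli spaces
of curves and loci of curves with symmetry}, Geom. Dedicata
\textbf{168} (2014), 113--142; arXiv:1111.2372.

\bibitem[Ch]{Chiodo} A. Chiodo, \emph{Stable twisted curves and their
$r$-spin structures}, Ann. Inst. Fourier \textbf{58} (2008),
1635--1689.

\bibitem[CF]{CF} A. Chiodo and G. Farkas, \emph{Singularities of the
moduli space of level curves}, J. Eur. Math. Soc. \textbf{19} (2017),
603--658; arXiv:1205.0201.

\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility
of the space of curves of given genus}, Publ. Math. IH\'ES
\textbf{36} (1969), 75--109.

\bibitem[Ek]{Ekedahl} T. Ekedahl, \emph{Boundary behaviour of Hurwitz
schemes}, in The moduli space of curves, Progr. Math. 129,
Birkh\"auser, 1995, 173--198; arXiv:alg-geom/9501006.

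\bibitem[Ga]{Galeotti} M. Galeotti, \emph{Moduli of $G$-covers of
curves: geometry and singularities}, Ann. Inst. Fourier \textbf{72}
(2022), 2191--2240.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et
groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Kn]{Knudsen} F. Knudsen, \emph{The projectivity of the moduli
space of stable curves, III}, Math. Scand. \textbf{52} (1983),
200--212.

\bibitem[Lo]{Looijenga} E. Looijenga, \emph{Smooth Deligne--Mumford
compactifications by means of Prym level structures}, J. Algebraic
Geom. \textbf{3} (1994), 283--293.

\bibitem[PJ]{PdJ} M. Pikaart and A. J. de Jong, \emph{Moduli of curves
with non-abelian level structure}, in The moduli space of curves,
Progr. Math. 129, Birkh\"auser, 1995, 483--509;
arXiv:alg-geom/9501003.

\end{thebibliography}
\end{document}
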